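# Homotopy invariance for the homology of $E_2$ by cancellation of cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knudson proved that $E_2(R)\to E_2(R[t])$ is an integral homology isomorphism for every domain $R$ with many units. We give a short proof from textbook facts. The Nesterenko–Suslin vanishing theorem is replaced by the observation that a certain alternating sum of cellular maps vanishes on every cell of low dimension. No spectral sequence is used and no homology group is computed. We also give a short proof of Knudson's companion theorem on $SL_2(\mathbb Z[t])$. It shows that his homology classes have infinite order, as he conjectured.

## 1. Introduction

Rings are commutative with $1$, and homology has integer coefficients. The group $E_2(A)\subseteq SL_2(A)$ is generated by the matrices
$$x(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad y(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix}\qquad(a\in A).$$
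Write $[m]=\{1,\dots,m\}$. A ring $R$ is an *$S(m)$-ring* if there are $a_1,\dots,a_m\in R$ such that $a_I=\sum_{i\in I}a_i$ is a unit for every nonempty $I\subseteq[m]$. It has *many units* if it is an $S(m)$-ring for every $m$.

**Theorem A.** *Let $R$ be an integral domain with many units. Then the inclusion induces an isomorphism*
$$H_n(E_2(R))\xrightarrow{\ \cong\ }H_n(E_2(R[t]))$$
*for every $n\ge 0$. For a given $n$, it suffices that the domain $R$ be an $S(2n+1)$-ring.*

**Theorem B.** *For every $n\ge0$, the composite*
$$\textstyle\bigwedge^n t\mathbb Z[t]=H_n(t\mathbb Z[t])\xrightarrow{\ x_*\ }H_n(E_2(\mathbb Z[t]))\longrightarrow H_n(SL_2(\mathbb Z[t]))$$
*is injective. In particular, the second map is nonzero, and $H_n(SL_2(\mathbb Z[t]))$ has infinite rank for every $n\geq1$.*

### Previous results and proofs

Theorem A, for rings with many units, is the main theorem of Knudson [K1]. He applies the Mayer–Vietoris sequence to two inputs. Let $B(A)$ denote the upper triangular subgroup of $SL_2(A)$.

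1. The decomposition $E_2(R[t])=E_2(R)*_{B(R)}B(R[t])$. He deduces it from Nagao's theorem [N] over the fraction field of $R$ and a result of Serre [Se] on subgroups of amalgams.
2. The isomorphism $H_*(B(R))\cong H_*(B(R[t]))$, for which he cites Nesterenko and Suslin [NS, Theorem 1.10].

The second input contains the homological difficulty. For $\mathbb Q$-algebras it follows from a short "centre kills" argument. In general, the standard proof first shows that $H_i(R^\times,H_j(R^s,F))=0$ for $j>0$ and every prime field $F$, using the structure of the homology of abelian groups. One must adapt this to the action of units by their squares, apply the Hochschild–Serre spectral sequence, and return to integer coefficients. See [K2, §2.2] and [W, §4].

The simplest alternative I know is Schlichting's method [Sch, §2], which works integrally. It shows that an alternating sum in $\mathbb Z[R^\times]$ annihilates exterior powers of $R$-modules. It passes to the homology of an arbitrary module by a simplicial resolution and a spectral sequence. It then localizes the Hochschild–Serre spectral sequence at that alternating sum. This method also yields the finite range stated in Theorem A.

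Concerning Theorem B, Knudson [K1, §§3–5] proved that the images of the classes $t^{l_1}\wedge\dots\wedge t^{l_n}$, for $1\le l_1<\dots<l_n$, are nonzero and distinct. He also proved that $H_n(SL_2(\mathbb Z[t]))$ is not finitely generated for $n\ge1$. His proof uses computations of the homology of $E_2(\mathbb Z[t])$ and $SL_2(\mathbb F_p[t])$. At the end of §5 he conjectured that these classes have infinite order. Infinite rank was known in degree one [GMV], and is noted in degree two in the introduction to [K3].

### What is new

We keep Knudson's Mayer–Vietoris step and prove both inputs directly.

* The main new step is the proof of Lemma 1, which gives the second input by pairing off terms on each cell of a classifying space. It works over $\mathbb Z$ and in all characteristics at once. It needs no spectral sequence, localization or change of coefficients, and nothing about the homology of abelian groups.
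* The first input follows from one leading coefficient (Lemma 2). Nagao's theorem and Serre's result are not needed.
* Lemma 2, applied to the ring $\mathbb Z+t\mathbb Q[t]$, gives a single homomorphism that detects all of Knudson's classes. This proves Theorem B and hence his conjecture, of which I know no earlier proof.

Several ideas are borrowed. The alternating sum in Lemma 1 corresponds to the element $s_{m,2}$ of [Sch, §2], which builds on [NS]. There the cancellation takes place in tensor powers of the ring. The cell count is the familiar reason why $H_n$ is a polynomial functor on abelian groups in the sense of Eilenberg and Mac Lane [EM]. The simplification comes from doing the cancellation on the chains of the whole semidirect product. Degree arguments of the kind used in Lemmas 2 and 3 are classical [N, C].

### Standard facts

The proof of Theorem A uses cellular homology and the following two facts.

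* The homology of a group $G$ is, naturally, that of any $K(G,1)$. Inner automorphisms act trivially on it [B, II.4 and II.6].
* An amalgam $G=G_1*_CG_2$ along a common subgroup $C$ has an exact Mayer–Vietoris sequence [B, II.7]
$$\cdots\to H_n(C)\to H_n(G_1)\oplus H_n(G_2)\to H_n(G)\to H_{n-1}(C)\to\cdots.$$

Theorem B also uses the natural isomorphism $H_n(L)\cong\bigwedge^nL$ for torsion-free abelian groups $L$ [B, V.6.4].

## 2. The cancellation lemma

**Lemma 1.** *Let $R$ be an $S(m)$-ring and $M$ an $R$-module. Let $T=R^\times$ act on $M$ by $u\cdot v=u^2v$, and put $G=M\rtimes T$. If $2n<m$, then the endomorphism $\rho(v,u)=(0,u)$ of $G$ induces the identity on $H_n(G)$.*

*Proof.* Choose $a_1,\dots,a_m$ as in the definition of an $S(m)$-ring. Put $\Gamma=M^{m\times m}\rtimes T$, where $T$ acts entrywise on arrays $(v_{ij})$. We define homomorphisms
$$G\xrightarrow{\ \Delta\ }\Gamma\xrightarrow{\ p_I\ }\Gamma\xrightarrow{\ \sigma\ }G\qquad(I\subseteq[m]).$$
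Each is the identity on $T$ and is given on the module by an $R$-linear map:

* $\Delta$ sends $v$ to the array with all entries equal to $v$;
* $p_I$ replaces the entries outside $I\times I$ by $0$;
* $\sigma$ sends $(v_{ij})$ to $\sum_{i,j}a_ia_jv_{ij}$.

The composite is $\sigma p_I\Delta(v,u)=(a_I^2v,u)$. For $I=\emptyset$ this is $\rho$. For $I\ne\emptyset$ it is conjugation by $a_I\in T$, so it induces the identity on homology. Since $\sum_{I\neq\emptyset}(-1)^{|I|}=-1$, we get
$$\rho_*-\mathrm{id}=\sigma_*\circ\Big(\sum_{I\subseteq[m]}(-1)^{|I|}(p_I)_*\Big)\circ\Delta_* .\tag{1}$$
We show that the sum in parentheses is zero on $H_n(\Gamma)$.

Let $X$ be the standard $K(M,1)$, the realization of the bar construction. It has a single vertex $*$, and $T$ acts on it by permuting cells. Let $W$ be the universal cover of a $K(T,1)$ complex, and put
$$Y=(W\times X^{m\times m})/T,$$
with the diagonal action and the CW topology on the product. Then $Y$ is a bundle over $W/T$ with fibre $X^{m\times m}$, and the vertex of the fibre gives a section. Thus $Y$ is a $K(\Gamma,1)$. The homomorphism $p_I$ is induced by the cellular map $P_I:Y\to Y$ that replaces the $X$-coordinates outside $I\times I$ by $*$.

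Fix an $n$-cell of $Y$. It is the image of a product of cells $e\times\prod_{i,j}e_{ij}$. At most $n$ of the $e_{ij}$ differ from $*$, and their subscripts involve at most $2n<m$ elements of $[m]$. So there is a $k\in[m]$ such that $e_{ij}=*$ throughout row $k$ and column $k$.

For every $I$ not containing $k$, the maps $P_I$ and $P_{I\cup\{k\}}$ therefore agree on the closure of this cell. They occur with opposite signs in the cellular chain map $\sum_I(-1)^{|I|}(P_I)_\#$, which consequently sends the cell to $0$. This holds for every $n$-cell, so the right side of (1) vanishes on $H_n(G)$. ∎

## 3. The amalgam

For a unit $u$ of a ring $A$, put
$$w(u)=x(u)\,y(-u^{-1})\,x(u)=\begin{pmatrix}0&u\\-u^{-1}&0\end{pmatrix},\qquad w=w(1).$$
Then $w\,x(a)\,w^{-1}=y(-a)$ and $w(u)w(-1)=\operatorname{diag}(u,u^{-1})$. In particular, $B(A)\subseteq E_2(A)$. Also $B(A)\cong A\rtimes A^\times$, where $u$ acts by multiplication by $u^2$.

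**Lemma 2.** *Let $R\subseteq K$ be integral domains, and let $A=R+tK[t]$. Then the natural map*
$$E_2(R)*_{B(R)}B(A)\longrightarrow E_2(A)$$
*is an isomorphism.*

*Proof.* The image contains $w$ and every $x(a)$, so the map is onto.

Put $V=tK[t]$. Since $A^\times=R^\times$, we have $B(A)=x(V)\rtimes B(R)$. So an element of the kernel can be written in the amalgam as
$$g_0\,x(f_1)\,g_1\cdots x(f_r)\,g_r,\qquad g_i\in E_2(R),\quad f_i\in V. \tag{2}$$
Take $r$ minimal, and suppose $r\geq1$. Each $f_i$ is nonzero, so it has positive degree and a leading coefficient $\lambda_i\ne0$. For $0<i<r$, the lower left entry $c_i$ of $g_i$ is nonzero. Otherwise $g_i\in B(R)$ would normalize $x(V)$, and we could merge $x(f_i)$ with $x(f_{i+1})$.

Write $x(f)=1+fN$ with $N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and note that $Ng_iN=c_iN$. In the matrix product (2), the coefficient of $t^{\deg f_1+\dots+\deg f_r}$ is
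$$\lambda_1\cdots\lambda_r\;g_0Ng_1N\cdots Ng_r=\lambda_1\cdots\lambda_r\,c_1\cdots c_{r-1}\;g_0Ng_r.$$
This is nonzero because $K$ is a domain and $g_0,g_r$ are invertible. But the product is the identity matrix, a contradiction. Hence $r=0$, and then $g_0=1$. ∎

## 4. Proof of Theorem A

Let $R$ be a domain and an $S(2n+1)$-ring. Evaluation at $t=0$ shows that the maps
$$\beta_j:H_j(B(R))\to H_j(B(R[t])),\qquad \varepsilon_j:H_j(E_2(R))\to H_j(E_2(R[t]))$$
are injective for all $j$.

Apply Lemma 1 to $G=B(R[t])=R[t]\rtimes R^\times$. The endomorphism $\rho$ has image in $B(R)$ and induces the identity on $H_n(G)$. So $\beta_n$ is onto.

Now take the Mayer–Vietoris sequence of Lemma 2 with $K=R$. Since $\beta_{n-1}$ is injective, the map
$$H_n(E_2(R))\oplus H_n(B(R[t]))\longrightarrow H_n(E_2(R[t]))$$
is onto. Since $\beta_n$ is onto and $B(R)\subseteq E_2(R)$, the image of the second summand lies in the image of the first. Hence $\varepsilon_n$ is onto. ∎

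## 5. Proof of Theorem B

We enlarge $\mathbb Z[t]$ to $A=\mathbb Z+t\mathbb Q[t]$. This ring still has only the units $\pm1$, and it admits a form of Euclid's algorithm.

**Lemma 3.** $SL_2(A)=E_2(A)$.

*Proof.* Suppose $g\in SL_2(A)\setminus E_2(A)$ has first column $(a,c)^{\mathsf T}$. Both entries are nonzero, since otherwise $g$ or $wg$ would lie in $B(A)\subseteq E_2(A)$. Choose such a $g$ with $\deg a+\deg c$ minimal. Replacing $g$ by $wg$ if necessary, assume that $d=\deg a-\deg c\ge0$.

If $d>0$, left multiplication by $x(qt^d)\in E_2(A)$, for a suitable $q\in\mathbb Q$, cancels the leading term of $a$ and leaves $c$ unchanged.

If $d=0$, clear the denominators of the two leading coefficients and apply Euclid's algorithm in $\mathbb Z$. This gives a matrix in $E_2(\mathbb Z)$ that cancels the leading term of one entry without raising the degree of the other.

Both cases contradict the choice of $g$. ∎

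By Lemmas 2 and 3,
$$SL_2(A)=E_2(\mathbb Z)*_{B(\mathbb Z)}B(A),\qquad B(A)=\{\pm x(a):a\in A\}.$$
The trivial homomorphism on $E_2(\mathbb Z)$ and the homomorphism $\pm x(a)\mapsto a-a(0)$ on $B(A)$ agree on $B(\mathbb Z)$. They therefore define a homomorphism $\chi:SL_2(A)\to t\mathbb Q[t]$. The composite
$$t\mathbb Z[t]\xrightarrow{\ x\ }E_2(\mathbb Z[t])\subseteq SL_2(\mathbb Z[t])\subseteq SL_2(A)\xrightarrow{\ \chi\ }t\mathbb Q[t]$$
is the inclusion.

On $H_n$ this composite induces the natural map $\bigwedge^n t\mathbb Z[t]\to\bigwedge^n t\mathbb Q[t]$. That map is injective, because the basis elements $t^{l_1}\wedge\dots\wedge t^{l_n}$, for $1\le l_1<\dots<l_n$, remain linearly independent over $\mathbb Q$. It factors through $H_n(SL_2(\mathbb Z[t]))$, which proves Theorem B. ∎
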